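\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\R{\mathbb{R}}
\newcommand\M{\mathbb{M}}
\newcommand\E{\mathbb{E}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\ii{\mathrm{i}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{On Entropy and Hyperbolicity of 13-Moment Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cai, Fan and Li modified Grad's 13-moment system so that it is hyperbolic when a dimensionless heat flux lies below a small threshold. We show that the threshold can be any prescribed number $\delta$. The system we construct for a given $\delta$ is in conservation form, Galilean invariant and realizable, and has the same linearization as Grad's system. It also has a convex entropy and an H-theorem. This range is optimal: no 13-moment system with Grad's linearization has a convex entropy for $\delta=\infty$. With one additional moment, we give an explicit conservative closure which is exact on Maxwellians and hyperbolic at every admissible state.
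\end{abstract}

\maketitle

\section{Introduction}
Grad's 13-moment system \cite{Grad} is the simplest gas model in which both the stress and the heat flux obey balance laws. For 1D flows it is hyperbolic only near equilibrium \cite{MR}. Cai, Fan and Li \cite{CFL} discovered that for 3D flows it is not hyperbolic in any neighbourhood of equilibrium. They proposed a modified system and proved it hyperbolic when a dimensionless heat flux is below a threshold, which they estimated as $0.095$. The last three equations of that system use test functions depending on the temperature tensor, so they are no longer balance laws for fixed moments.

Later work has followed two routes. If the conservation form is given up, a globally hyperbolic 13-moment system can be derived by projection \cite{CFL2, FKLLT}. The recent learned closures of \cite{KZL} also leave the highest equations in quasi-linear form, and in \cite{SO} a second law is obtained by adding terms to Grad's equations. If the conservation form is kept, much less is known. The hyperbolicity of the Pearson closure was examined numerically in \cite{Torrilhon}, and that of a second order expansion about equilibrium was studied in \cite{BR}. Entropy minimization \cite{Levermore} does not apply to 13 moments, since the exponential of a cubic is not integrable. Its variant in \cite{AB} is tied to a prescribed background distribution. Globally hyperbolic conservative closures are known for a one-dimensional velocity \cite{FL, ZCHY}, and multidimensional extensions of such closures are pursued in \cite{Rice}. To our knowledge, no conservative, Galilean invariant 13-moment system with Grad's linearization has been proved hyperbolic in 3D for a prescribed large range of heat fluxes.

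In this paper we remove the smallness of the threshold and restore the conservation form at the same time. For every $\delta>0$, Theorem \ref{thm:main} provides a 13-moment system which is symmetric hyperbolic for all densities, velocities and temperature tensors, and all dimensionless heat fluxes below $\delta$. It has an exact convex entropy, which is dissipated by the collisions of Maxwell molecules (Theorem \ref{thm:H}). The idea is to integrate the exponential of a cubic over a complex contour. The real part of the integral describes an almost Gaussian gas. The imaginary part behaves like a thin beam of fast molecules, and its weight is free. A large weight lets the beam carry a large heat flux without destroying convexity.

The system depends on $\delta$, and one would like a single system with these properties for all states. Theorem \ref{thm:nogo} shows that there is none. We do not decide whether a single consistent, conservative 13-moment system can be globally hyperbolic without having a convex entropy. With fourteen moments, however, we obtain a globally hyperbolic conservative system which is exact on Maxwellians (Theorem \ref{thm:14}).

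Several ideas are borrowed. The passage from potentials to symmetric systems is classical \cite{Godunov, FrL}, and the exponential of a cubic is used as a formal series in extended thermodynamics \cite{Dreyer, MR}. The contour rotation is the usual one for Airy functions, and the exponentially small imaginary part is familiar from the theory of metastability \cite{Langer}. The role of thin fast beams in moment problems goes back to Junk \cite{Junk}; see also \cite{JU}.

Section \ref{sec:pre} collects some lemmas. Section \ref{sec:closure} introduces the closures and proves the negative result. The 13-moment system is constructed in Section \ref{sec:13} and the 14-moment system in Section \ref{sec:14}. Section \ref{sec:end} concludes.

\section{Some preliminary results on polynomials and integrals}\label{sec:pre}
All polynomials have real coefficients and are extended holomorphically to complex arguments. Put $\zeta=e^{\ii\pi/6}$. Let $\mathcal D$ be the open set of polynomials $\alpha$ on $\R^3$, of degree at most three, such that $\nabla^2\alpha(v)$ is negative definite at some $v\in\R^3$. For $\alpha\in\mathcal D$, such a point $v$ and a polynomial $\psi$, define
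\[
I_\alpha[\psi]=\int_{v+\zeta\R^3}\psi e^{\alpha}\dd\xi
=\ii\int_{\R^3}(\psi e^\alpha)(v+\zeta y)\dd y .
\]

\begin{lemma}\label{lem:I}
The integral converges, is independent of $v$, and is smooth in $\alpha\in\mathcal D$, with
\begin{equation}\label{eq:dI}
\frac{\mathrm d}{\mathrm dt}I_{\alpha+t\chi}[\psi]\Big|_{t=0}=I_\alpha[\chi\psi],\qquad \deg\chi\le3 .
\end{equation}
It obeys the usual rule for real affine changes of variables. If $\alpha$ is quadratic, it equals $\int_{\R^3}\psi e^\alpha\dd\xi$.
\end{lemma}

\begin{proof}
Since $\zeta^3=\ii$,
\[
\re\alpha(v+\zeta y)=\alpha(v)+\tfrac{\sqrt3}{2}\nabla\alpha(v)\cdot y+\tfrac14y^T\nabla^2\alpha(v)y .
\]
Thus the integrand and its derivatives have Gaussian decay, locally uniformly in $(\alpha,v)$. This gives smoothness and \eqref{eq:dI}. On the integrand, $\partial_{v_i}=\zeta^{-1}\partial_{y_i}$, so the integral is locally constant in $v$. The admissible $v$ form a convex set because $\nabla^2\alpha$ is affine, hence the integral is constant on it. A real affine map sends $v+\zeta\R^3$ to a contour of the same type, which gives the change of variables. For quadratic $\alpha$, reduce to the standard Gaussian and rotate each coordinate back to the real axis.
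\end{proof}

In polar coordinates we shall meet the functions
\[
g_k(p)=\im\int_0^{\zeta\infty}r^{k+2}e^{-r^2/2+pr^3}\dd r,\qquad p\in\R,\quad k=0,1,2,\dots
\]
They are smooth, and $g_k'=g_{k+3}$.

\begin{lemma}\label{lem:g}
We have $g_k(p)=0$ for $p\le0$. As $p\to0^+$, with $w=1/(3p)$,
\[
g_k(p)=\sqrt{\pi/2}\;w^{k+2}e^{-w^2/6}\big(1+O(w^{-2})\big).
\]
\end{lemma}

\begin{proof}
For $p\le0$ the exponent has real part at most $-|r|^2/4$ in the sector $0\le\arg r\le\pi/6$, so the ray can be rotated to the real axis.

For $p>0$, the number $2\ii g_k(p)$ is the integral from $\bar\zeta\infty$ through $0$ to $\zeta\infty$. On the segments $r=x\pm\ii Y$, $w\le x\le\sqrt3Y$, the real part of the exponent is convex in $x$ and at most $-Y^2/2$ at both ends. Hence the path can be moved to the line $r=w+\ii s$, which gives
\[
g_k(p)=\tfrac12w^{k+2}e^{-w^2/6}\int_\R(1+\ii s/w)^{k+2}e^{-\ii s^3/(3w)}e^{-s^2/2}\dd s .
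\]
Expand the first two factors of the integrand in $1/w$. The first order term is odd in $s$, and the remainder is $O(w^{-2}(1+|s|)^{k+8})$.
\end{proof}

The last lemma is a standard duality statement.

\begin{lemma}\label{lem:real}
Let $L$ be a linear functional on the polynomials of degree at most four, positive on every nonzero nonnegative one. Then $L[\psi]=\int_{\R^3}\psi f\dd\xi$ for some positive Schwartz function $f$.
\end{lemma}

\begin{proof}
The functionals of this form make up a convex cone $\mathcal C$, whose dual cone consists of the nonnegative polynomials. By hypothesis $L$ is an interior point of the bidual cone $\overline{\mathcal C}$. In finite dimensions, a convex set and its closure have the same interior.
\end{proof}

\section{Boltzmann equation and 13-moment closures}\label{sec:closure}

\subsection{Boltzmann equation}
Consider the Boltzmann equation $\partial_tf+\xi\cdot\nabla_xf=Q(f,f)$ for Maxwell molecules of unit mass, and write $\langle\cdot\rangle$ for integration over $\xi\in\R^3$. With $C=\xi-u$, the density, velocity, temperature tensor, temperature and heat flux are given by
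\[
\rho=\langle f\rangle,\quad \rho u=\langle\xi f\rangle,\quad \rho\Theta=\langle CC^Tf\rangle,\quad
\theta=\tfrac13\tr\Theta,\quad q=\tfrac12\langle|C|^2Cf\rangle .
\]
The Maxwellian is $f_M=\rho(2\pi\theta)^{-3/2}e^{-|C|^2/(2\theta)}$. Let $\phi$ be the column of the thirteen polynomials $1$, $\xi_i$, $\xi_i\xi_j$ ($i\le j$), $|\xi|^2\xi_i$, and let $\M$ be their span. We identify an element of $\M$ with its coefficient vector. The moments $U=\langle\phi f\rangle$ are equivalent to $(\rho,u,\Theta,q)$, and lie in the open convex set
\[
\Omega=\{U:\ \rho>0,\ \Theta\text{ is positive definite}\}.
\]
We measure the heat flux by the dimensionless quantity $\eta$, and put
\[
\eta=\frac{q^T\Theta^{-1}q}{\rho^2\theta^2},\qquad \Omega_\delta=\{U\in\Omega:\ \eta<\delta\}.
\]
The criterion of \cite[Section 4]{CFL} bounds $\eta'=\rho^{-2}s^T\Theta^{-1}s$, where $q=\frac15(3\theta I+2\Theta)s$. The two quantities are equivalent: $\frac9{25}\eta'\le\eta\le\frac{81}{25}\eta'$. In particular, the region $\eta'<0.095$ lies in $\Omega_{0.31}$.

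\subsection{Closures and entropies}
A \emph{closure} on an open subset of $\Omega$ is a choice of smooth functions $F_k(U)$, $k=1,2,3$, to replace the fluxes $\langle\xi_k\phi f\rangle$. With summation over $k$, it gives the system in conservation form
\begin{equation}\label{eq:sys}
\frac{\partial U}{\partial t}+\frac{\partial F_k(U)}{\partial x_k}=\frac{\rho\theta}{\mu}(U^*-U).
\end{equation}
Here $\mu>0$ is the viscosity and $U^*$ is the state $(\rho,u,\theta I,q/3)$. For Maxwell molecules the right hand side is exactly $\langle\phi\,Q(f,f)\rangle$; see \cite{Grad, CFL}. The system is \emph{hyperbolic} at $U$ if $n_kDF_k(U)$ is real diagonalizable for every unit vector $n$.

\begin{definition}
A closure is \emph{consistent} at a Maxwellian $f_M$ if, at the corresponding state,
\begin{equation}\label{eq:cons}
F_k=\langle\xi_k\phi f_M\rangle,\qquad DF_k=\langle\xi_k\phi\phi^Tf_M\rangle\langle\phi\phi^Tf_M\rangle^{-1}.
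\end{equation}
It is \emph{realizable} if for each $U$ there is $f\ge0$ with $U=\langle\phi f\rangle$ and $F_k(U)=\langle\xi_k\phi f\rangle$. It is \emph{invariant} if it commutes with the transformations of moments induced by $f(\xi)\mapsto a_1f(a_2O(\xi-\xi_0))$, for all $a_1,a_2>0$, $O\in O(3)$ and $\xi_0\in\R^3$.

A \emph{convex entropy} is a $C^2$ function $h(U)$ with positive definite Hessian, such that $Dh\,DF_k=Dh_k$ for some functions $h_k$.
\end{definition}

The tangent space of Grad's ansatz at $f_M$ is $f_M\M$, so \eqref{eq:cons} says that the closure agrees with Grad's to first order. Invariance comprises Galilean invariance and independence of the units. If $h$ is a convex entropy, the matrices $\nabla^2h\,DF_k$ are symmetric, and \eqref{eq:sys} is symmetric hyperbolic \cite{FrL}.

\subsection{Lack of a global convex entropy}
We first show that the linearized Grad system determines its symmetrizer up to a factor. Let $\Pi$ be the orthogonal projection onto $\M$ for the standard Gaussian weight, and define $A_k:\M\to\M$ by $A_k\psi=\Pi(\xi_k\psi)$.

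\begin{lemma}\label{lem:irr}
A linear map $B:\M\to\M$ commuting with $A_1,A_2,A_3$ is a multiple of the identity.
\end{lemma}

\begin{proof}
Let $\mathbb K$ be the common kernel of the commutators $[A_i,A_j]$, and let $\mathbb I=\operatorname{span}\{1,\xi_i,|\xi|^2\}$. On $\mathbb I$ we have $A_k\psi=\xi_k\psi$, so $\mathbb I\subset\mathbb K$. Grad's closure relations read
\begin{align*}
\Pi(\xi_i\xi_j\xi_k)&=\tfrac15|\xi|^2(\xi_i\delta_{jk}+\xi_j\delta_{ik}+\xi_k\delta_{ij}),\\
\Pi(|\xi|^2\xi_i\xi_j)&=7\xi_i\xi_j+(|\xi|^2-5)\delta_{ij},
\end{align*}
and they give
\[
[A_1,A_2](\xi_1\xi_3)=-\tfrac75\xi_2\xi_3,\qquad [A_1,A_2](|\xi|^2\xi_1)=(5-|\xi|^2)\xi_2 .
\]
The space $\mathbb K$ is rotation invariant, and $\M/\mathbb I$ is the sum of two irreducible representations, of dimensions five and three. The last formulas show that $\mathbb K/\mathbb I$ contains neither. Hence $\mathbb K=\mathbb I$.

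Since $B$ preserves $\mathbb K$, the polynomial $\psi=B1$ lies in $\mathbb I$, and so does $\xi_k\psi=B\xi_k$ for each $k$. Thus $\psi$ is constant. Finally, $\M$ is generated from $1$ by the $A_k$, so $B$ is multiplication by this constant.
\end{proof}

\begin{theorem}\label{thm:nogo}
A closure on $\Omega$ which is consistent at all Maxwellians with $\rho=\theta=1$ has no convex entropy.
\end{theorem}

\begin{proof}
Suppose $h$ is a convex entropy. Let $f_u$ be the Maxwellian with parameters $(1,u,1)$, let $U_u$ be its moments, and put $G=\langle\phi\phi^Tf_u\rangle$, $G_k=\langle\xi_k\phi\phi^Tf_u\rangle$ and $H=\nabla^2h(U_u)$. Since $HG_kG^{-1}$ is symmetric, $HG$ commutes with $G^{-1}G_k$. After a translation of $\xi$, the latter matrix represents $A_k+u_k$. By Lemma \ref{lem:irr}, $HG=\kappa(u)I$ for a scalar $\kappa(u)$.

Put $\alpha_u=\log f_u\in\M$. Then $\partial_{u_i}U_u=G\,\partial_{u_i}\alpha_u$. Regarding $\nabla h$ as an element of $\M$, we obtain
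\[
\partial_{u_i}\big[\nabla h(U_u)\big]=\kappa(u)\,\partial_{u_i}\alpha_u=\kappa(u)(\xi_i-u_i).
\]
The coefficient of $\xi_j$ in $\nabla h(U_u)$ therefore depends on $u_j$ only, and its derivative is $\kappa$. This holds for each $j$, so $\kappa$ is constant. After subtracting a linear function from $h$, we may assume $\nabla h(U_u)=\kappa\alpha_u$. Then
\[
\partial_{u_i}h(U_u)=\kappa\langle\alpha_u(\xi_i-u_i)f_u\rangle=0,
\]
so $h(U_u)=h(U_0)$ for all $u$.

Now we add a thin fast beam, as in \cite{Junk}. Let $V$ be the coordinate vector of the moment $\langle|\xi|^2\xi_1f\rangle$. As $r\to\infty$,
\[
(1-r^{-3})U_0+r^{-3}U_{\pm re_1}\longrightarrow U_0\pm V\in\Omega .
\]
Since $\Omega$ is convex, $h$ is strictly convex on it. The limit gives $h(U_0\pm V)\le h(U_0)$ for both signs, which contradicts strict convexity.
\end{proof}

No invariance of the closure or of the entropy was assumed. The proof does use the convexity of $\Omega$, a property which the sets $\Omega_\delta$ do not have.

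\section{A 13-moment system with prescribed hyperbolicity region}\label{sec:13}

\subsection{Derivation of the system}
For a constant $c>0$, to be fixed below, and $\alpha\in\M\cap\mathcal D$, define the real functional
\[
L_\alpha[\psi]=\re I_\alpha[\psi]+c\,\im I_\alpha[\psi].
\]
The closure is given in parametric form by
\begin{equation}\label{eq:closure}
U(\alpha)=L_\alpha[\phi],\qquad F_k(\alpha)=L_\alpha[\xi_k\phi].
\end{equation}
By \eqref{eq:dI}, these are the gradients in $\alpha$ of $L_\alpha[1]$ and $L_\alpha[\xi_k]$. Their Jacobians are the symmetric matrices $L_\alpha[\phi\phi^T]$ and $L_\alpha[\xi_k\phi\phi^T]$. Since $L_\alpha$ is not defined by a positive measure, we must prove that the first matrix is positive definite, and that $\alpha\mapsto U$ can be inverted on all of $\Omega_\delta$.

Let $\mathcal N$ be the open set of $\alpha\in\M$ having a nondegenerate local maximum $v$. The point $v$ is unique, since a cubic on a line cannot have two strict local maxima. Each $\alpha\in\mathcal N$ can be written uniquely as
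\[
e^{\alpha(\xi)}=\frac{\varrho}{\sqrt{\det(2\pi\Lambda)}}\exp\Big(-\frac{|y|^2}2+P(y)\Big),\qquad P(y)=(b\cdot y)\,y^TAy,
\]
where $y=\Lambda^{-1/2}(\xi-v)$ and $A=\Lambda/\tr\Lambda$, with $\varrho>0$, $\Lambda$ positive definite and $b\in\R^3$. Here we used $y^TAy=|\xi-v|^2/\tr\Lambda$. By the implicit function theorem, $(\varrho,v,\Lambda,b)$ are smooth coordinates on $\mathcal N$.

For a polynomial $\psi(y)$, put $J[\psi]=\varrho^{-1}L_\alpha[\psi(y(\xi))]$. This functional depends only on $A$, $b$ and $c$. Let $\E$ be the expectation for the standard Gaussian, $\psi_k$ the homogeneous part of $\psi$ of degree $k$, and $\|\psi\|$ the sum of the moduli of its coefficients. From now on, $K$ and the constants in $O(\cdot)$ are absolute. In particular, they do not depend on $A$ or $c$.

On $\zeta\R^3$ the cubic $P$ is purely imaginary, so $|e^P-1|\le|P|$ there. We use this bound for the real part of the integral, and polar coordinates with Lemma \ref{lem:g} for the imaginary part. For $\deg\psi\le7$ the result is
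\begin{equation}\label{eq:split}
J[\psi]=\E\psi+O(|b|\,\|\psi\|)+\int_{S_+}\sum_km_k(\omega)\psi_k(\omega)\dd\omega,
\end{equation}
where
\[
S_+=\{\omega\in S^2:\ b\cdot\omega>0\},\qquad m_k(\omega)=c\,(2\pi)^{-3/2}g_k(P(\omega)).
\]
On $S_+$ we have $0<P\le|b|$. For $|b|$ below an absolute constant, Lemma \ref{lem:g} gives
\begin{equation}\label{eq:mk}
m_k=m_0w^k\big(1+O(w^{-2})\big)>0\quad(0\le k\le7),\qquad w=\frac1{3P(\omega)}\ge\frac1{3|b|}.
\end{equation}
Thus the last term of \eqref{eq:split} resembles a family of beams with velocities $w\omega$. We measure its strength by
\[
\beta=\int_{S_+}m_3\dd\omega=c\,(2\pi)^{-3/2}\int_{S^2}g_3(P(\omega))\dd\omega,
\]
which is a continuous function on $\mathcal N$.

\subsection{Hyperbolicity of the system}
The estimates we need are gathered in one lemma.

\begin{lemma}\label{lem:key}
There is an absolute constant $\tau\in(0,1)$ with the following property. Given $M\ge1$, put
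\begin{equation}\label{eq:c}
\varepsilon=\frac\tau M,\qquad c=\frac{17\sqrt{2\pi}\,M}{g_3(\varepsilon/16)} .
\end{equation}
If $\alpha\in\mathcal N$ satisfies $|b|\le\varepsilon$ and $\beta\le M$, then:
\begin{enumerate}
\item $|b|<\varepsilon$.
\item $U(\alpha)\in\Omega$, with $\frac12\varrho\le\rho\le2\varrho$, $\frac12\Lambda\le\Theta\le2\Lambda$ and $|\Lambda^{-1/2}(u-v)|\le1$.
\item $\sqrt\eta\ge\beta/8-1$.
\item $J[(1+e\cdot y)\chi^2]>0$ for every $\chi\ne0$ of degree at most three and every $e\in\R^3$ with $|e|\le\varepsilon/12$.
\item $J[\psi]>0$ for every nonzero nonnegative $\psi$ of degree at most four.
\end{enumerate}
\end{lemma}

\begin{proof}
We take $\tau$ small enough for \eqref{eq:mk}, and decrease it finitely many times below.

(1) For $b\ne0$, choose the first axis along $b$. The mean of $P$ over $S_+$ is
\begin{equation}\label{eq:mean}
\frac1{2\pi}\int_{S_+}P\dd\omega=|b|\Big(\frac{A_{11}}4+\frac{A_{22}+A_{33}}8\Big)\ge\frac{|b|}8 .
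\end{equation}
Since $P\le|b|$, it follows that $P\ge|b|/16$ on at least one sixteenth of $S_+$. The function $g_3$ is increasing on $[0,\tau]$, because $g_3'=g_6$. So $|b|=\varepsilon$ would give $\beta\ge c\,g_3(\varepsilon/16)/(16\sqrt{2\pi})>M$.

(2) By \eqref{eq:mk}, $m_k\le K\varepsilon m_3$ for $k\le2$. Hence
\begin{equation}\label{eq:small}
\int_{S_+}(m_0+m_1+m_2)\dd\omega\le K\varepsilon M=K\tau .
\end{equation}
Put $\bar y=J[y]/J[1]$, $\tilde y=y-\bar y$ and $\Sigma=J[\tilde y\tilde y^T]/J[1]$. By \eqref{eq:split} and \eqref{eq:small},
\[
J[1]=1+O(\tau),\qquad \bar y=O(\tau),\qquad \Sigma=I+O(\tau).
\]
The claim follows from $\rho=\varrho J[1]$, $u=v+\Lambda^{1/2}\bar y$ and $\Theta=\Lambda^{1/2}\Sigma\Lambda^{1/2}$.

(3) We may assume $b\ne0$. Since $m_3$ is an increasing function of $P$, Chebyshev's integral inequality and \eqref{eq:mean} give $\int_{S_+}Pm_3\dd\omega\ge|b|\beta/8$. As $J[P]=b\cdot J[y\,y^TAy]$ and $\E P=0$, formula \eqref{eq:split} yields
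\[
\big|J[y\,y^TAy]\big|\ge\beta/8-K\tau .
\]
Let $\tilde q=J[\tilde y\,\tilde y^TA\tilde y]/J[1]$. Centering changes only the terms of degree at most two, so $J[1]\tilde q=J[y\,y^TAy]+O(\tau)$. Moreover $2q/\rho=(\tr\Lambda)\Lambda^{1/2}\tilde q$ and $3\theta=(\tr\Lambda)\tr(A\Sigma)$. Therefore
\[
\eta=\frac94\,\frac{\tilde q^T\Sigma^{-1}\tilde q}{(\tr A\Sigma)^2}=\frac94\big(1+O(\tau)\big)|\tilde q|^2,
\]
and $\sqrt\eta\ge\beta/8-K\tau$ for small $\tau$.

(4) For $\psi=(1+e\cdot y)\chi^2$, the integrand in \eqref{eq:split} is
\[
\mathcal Q(\omega)=\sum_{i,j=0}^3\tilde m_{i+j}\chi_i(\omega)\chi_j(\omega),\qquad \tilde m_k=m_k+(e\cdot\omega)m_{k+1}.
\]
We distinguish two kinds of directions.

\emph{First case: $w>6/\varepsilon$.} By \eqref{eq:c} and Lemma \ref{lem:g}, $c\le K\exp(5/\varepsilon^2)$. Hence $m_k\le Kw^9\exp(-w^2/36)\le K\varepsilon$ for $k\le7$, and $|\mathcal Q|\le K\varepsilon\|\chi\|^2$.

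\emph{Second case: $w\le6/\varepsilon$.} Now $|e\cdot\omega|w\le\frac12$, so
\[
\tilde m_k=(1+w\,e\cdot\omega)\,m_0w^k\big(1+O(w^{-2})\big)>0,\qquad k\le6 .
\]
Minimizing $\mathcal Q$ over the value $\chi_3(\omega)$ gives
\[
\mathcal Q\ge\sum_{i,j=0}^2\Big(\tilde m_{i+j}-\frac{\tilde m_{i+3}\tilde m_{j+3}}{\tilde m_6}\Big)\chi_i(\omega)\chi_j(\omega).
\]
The leading terms in each bracket cancel, leaving $O(m_0w^{i+j-2})=O(m_2)$. Thus $\mathcal Q\ge-Km_2\|\chi\|^2$.

Combining both cases with \eqref{eq:split} and \eqref{eq:small}, we get $J[\psi]\ge\E\chi^2-K\tau\|\chi\|^2$. This is positive for small $\tau$, because $(\E\chi^2)^{1/2}$ is a norm on the cubics.

(5) Let $r=m_4/m_3=w(1+O(w^{-2}))$. Then
\[
\sum_{k=0}^4m_k\psi_k(\omega)=\frac{m_3}{r^3}\psi(r\omega)+\sum_{k=0}^2(m_k-m_3r^{k-3})\psi_k(\omega)\ge-Km_2\|\psi\| .
\]
Hence $J[\psi]\ge\E\psi-K\tau\|\psi\|$. By compactness, $\E\psi/\|\psi\|$ has a positive lower bound on the nonzero nonnegative polynomials of degree at most four.
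\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:main}
For every $\delta>0$ there is a closure on $\Omega_\delta$ with the following properties.
\begin{enumerate}
\item It has a smooth convex entropy $h$, invariant under translations and orthogonal transformations of the velocity. In particular, \eqref{eq:sys} is symmetric hyperbolic on all of $\Omega_\delta$.
\item It is invariant and realizable.
\item It is consistent at every Maxwellian. At every state with $q=0$, its fluxes are those of the Gaussian with parameters $(\rho,u,\Theta)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $M=8(\sqrt\delta+1)$, define $\varepsilon$ and $c$ by \eqref{eq:c}, and consider the open set
\[
\mathcal A=\{\alpha\in\mathcal N:\ |b|<\varepsilon,\ \beta<M,\ U(\alpha)\in\Omega_\delta\}.
\]
By Lemma \ref{lem:key}(4) with $e=0$, the Jacobian $L_\alpha[\phi\phi^T]$ is positive definite on $\mathcal A$. So $U:\mathcal A\to\Omega_\delta$ is a local diffeomorphism.

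This map is also proper. Suppose $\alpha_l\in\mathcal A$ and $U(\alpha_l)\to\bar U\in\Omega_\delta$. By Lemma \ref{lem:key}(2), the coordinates $(\varrho,v,\Lambda,b)$ stay in a compact subset of their domain. A subsequence therefore converges to some $\alpha\in\mathcal N$ with $|b|\le\varepsilon$, $\beta\le M$ and $U(\alpha)=\bar U$. Part (1) of the lemma gives $|b|<\varepsilon$. If $\beta=M$, part (3) gives $\eta\ge\delta$, which is false. Hence $\alpha\in\mathcal A$.

Let $\mathcal A_0$ be the component of $\mathcal A$ containing the connected set $\{b=0\}$. The restriction of $U$ to $\mathcal A_0$ is a proper local diffeomorphism, hence a covering of the connected set $\Omega_\delta$. In the coordinates $(\rho,u,\Theta,\Theta^{-1/2}q/(\rho\theta))$ the set $\Omega_\delta$ is convex, so it is simply connected. Thus $U:\mathcal A_0\to\Omega_\delta$ is a diffeomorphism, and \eqref{eq:closure} defines smooth fluxes $F_k(U)$ on $\Omega_\delta$. Put
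\[
h=\alpha\cdot U-L_\alpha[1],\qquad h_k=\alpha\cdot F_k-L_\alpha[\xi_k].
\]
Then $\mathrm dh=\alpha\cdot\mathrm dU$ and $\mathrm dh_k=\alpha\cdot\mathrm dF_k$, and $\nabla^2h=L_\alpha[\phi\phi^T]^{-1}$ is positive definite. So $h$ is a convex entropy.

The transformations in the definition of invariance, applied to $e^\alpha$, preserve $\mathcal N$ and replace $(A,b)$ by $(O^TAO,O^Tb)$. They preserve $|b|$, $\beta$, $\eta$ and the set $\{b=0\}$, and therefore $\mathcal A_0$. By the change of variables in Lemma \ref{lem:I}, the closure is invariant, and $h=L_\alpha[\alpha-1]$ is invariant under isometries of the velocity space. Realizability follows from Lemmas \ref{lem:key}(5) and \ref{lem:real}, since $\phi$ and $\xi_k\phi$ have degree at most four.

Finally, if $b=0$, then $L_\alpha$ is integration against the Gaussian $e^\alpha$. These Gaussians give all states with $q=0$. At a Maxwellian, the formula $DF_k=L_\alpha[\xi_k\phi\phi^T]L_\alpha[\phi\phi^T]^{-1}$ becomes \eqref{eq:cons}.
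\end{proof}

\subsection{H-theorem and characteristic speeds}
The entropy is compatible with the collision term. Moreover, although $c$ grows exponentially with $\delta$, the characteristic speeds grow only like $\sqrt\delta$.

\begin{theorem}\label{thm:H}
For the closure of Theorem \ref{thm:main}, every smooth solution of \eqref{eq:sys} with values in $\Omega_\delta$ satisfies
\[
\partial_th+\partial_{x_k}h_k\le0,
\]
with equality exactly where $\Theta=\theta I$ and $q=0$. Every eigenvalue $\lambda$ of $n_kDF_k$ satisfies
\[
|\lambda-u\cdot n|\le K(1+\sqrt\delta)\sqrt{n^T\Theta n}
\]
with an absolute constant $K$.
\end{theorem}

\begin{proof}
Fix $(\rho,u,\theta)$. On this slice $U$ is affine in $(\Theta,q)$. Since $q^T\Theta^{-1}q$ is jointly convex, the slice meets $\Omega_\delta$ in a convex set. On that set $h$ is strictly convex and invariant under $(\Theta,q)\mapsto(O\Theta O^T,Oq)$.

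Choose a unit vector $e$ with $q=|q|e$, and average over $O(3)$ with the probability measure $(1+e\cdot Oe)\dd O$, where $\mathrm dO$ is the normalized Haar measure. The mean of $Oq$ is $q/3$. The mean of $O\Theta O^T$ is $\theta I$, because $e\cdot Oe$ is odd under $O\mapsto-O$. Jensen's inequality now gives $h(U^*)\le h(U)$, so
\[
\nabla h(U)\cdot(U^*-U)\le h(U^*)-h(U)\le0 .
\]
The first inequality is strict unless $U=U^*$. This proves the first claim.

Each eigenvalue is a Rayleigh quotient $L_\alpha[(\xi\cdot n)\chi^2]/L_\alpha[\chi^2]$ with $\chi\in\M$. Since $\xi\cdot n=v\cdot n+y\cdot\Lambda^{1/2}n$, Lemma \ref{lem:key}(4) gives $|\lambda-v\cdot n|\le12\varepsilon^{-1}|\Lambda^{1/2}n|$. The bound follows from Lemma \ref{lem:key}(2) and $\varepsilon^{-1}=8(\sqrt\delta+1)/\tau$.
\end{proof}

The order $\sqrt\delta$ is attained. The Rayleigh quotients with $\chi=C_1,C_2,C_3$ show that $\lambda_{\max}-u\cdot n\ge2q\cdot n/(3\rho\theta)$. For $\Theta=\theta I$ and $n=q/|q|$, this lower bound equals $\frac23\sqrt{\eta\theta}$.

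\section{A globally hyperbolic 14-moment system}\label{sec:14}
We now add $|\xi|^4$ to the list $\phi$. The \emph{admissible} states are those for which the Gram matrix of $1,\xi_1,\xi_2,\xi_3,|\xi|^2$ is positive definite. They include the moments of every nonzero density $f\ge0$ with a finite fourth moment. The notation below is independent of Section \ref{sec:13}.

\subsection{Derivation of the system}
The quartic $v\mapsto\langle|\xi-v|^4f\rangle$ is determined by the fourteen moments. It is coercive and has a positive definite Hessian, so its unique minimizer $v$ depends smoothly on the state. With $c=\xi-v$ we have $\langle|c|^2cf\rangle=0$. Put
\[
j=\langle cf\rangle,\qquad N=\langle cc^Tf\rangle,\qquad T=\tr N,\qquad \gamma=\langle|c|^4f\rangle/T .
\]
Then $(\rho,v,j,N,\gamma)$ are smooth coordinates. Taking a Schur complement, we see that admissibility means that $N$ is positive definite, $\gamma>0$, and
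\[
\rho_0:=\rho-j^TN^{-1}j-T/\gamma>0 .
\]
All fluxes of the fourteen balance laws are determined by the closure relations
\begin{equation}\label{eq:c14}
\langle c_ic_kc_lf\rangle=0,\qquad \langle|c|^2cc^Tf\rangle=\gamma N,\qquad \langle|c|^4cf\rangle=-\gamma^2j .
\end{equation}
These relations are invariant. They hold for every Maxwellian, where $v=u$ and $\gamma=5\theta$. Their linearization is not Grad's: the coefficient of the stress in the fourth moment is $5\theta$ instead of $7\theta$.

The closure is realized by a nonnegative measure with seven atoms, similar in spirit to the quadratures of \cite{FLV}. Choose axes in which $N=\operatorname{diag}(N_1,N_2,N_3)$. On the $i$-th axis through $v$, place atoms at the roots $r_-<0<r_+$ of $r^2=\gamma-(\gamma j_i/N_i)r$, with masses $N_i|r_\mp|/(r_\pm^2(r_+-r_-))$. Their second moment is $N_i$ and their third moment is $0$. By the quadratic equation, their moments of orders $0,\dots,5$ are
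\[
N_i/\gamma+j_i^2/N_i,\quad j_i,\quad N_i,\quad 0,\quad \gamma N_i,\quad -\gamma^2j_i .
\]
Adding an atom of mass $\rho_0$ at $v$ gives the prescribed moments and \eqref{eq:c14}.

\subsection{Global hyperbolicity of the system}

\begin{theorem}\label{thm:14}
The 14-moment system in conservation form closed by \eqref{eq:c14} is hyperbolic at every admissible state.
\end{theorem}

\begin{proof}
Fix a state and a unit vector $n$. Write an eigenvalue as $\lambda=v\cdot n+\sigma$, and denote the components of an eigenvector by dots. If the center of a polynomial $\psi(c)$ is frozen at the given state, the variation of its moment is the variation of the centered moment plus $\langle(\dot v\cdot\nabla\psi)f\rangle$. The test functions $1$, $c$, $cc^T$, $|c|^2c$, $|c|^4$ thus give the eigenvalue problem
\begin{subequations}\label{eq:ev}
\begin{align}
\sigma\dot\rho&=\rho\,\dot v\cdot n+\dot j\cdot n,\label{eq:e1}\\
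\sigma(\dot j+\rho\dot v)&=(\dot v\cdot n)j+(j\cdot n)\dot v+\dot Nn,\label{eq:e2}\\
\sigma(\dot N+j\dot v^T+\dot vj^T)&=(\dot v\cdot n)N+Nn\dot v^T+\dot vn^TN,\label{eq:e3}\\
\sigma(TI+2N)\dot v&=\gamma\dot Nn+\dot\gamma Nn,\label{eq:e4}\\
\sigma(T\dot\gamma+\gamma\tr\dot N)&=\gamma\,\dot v^T(TI+4N)n-\gamma^2\dot j\cdot n-2\gamma\dot\gamma\,j\cdot n.\label{eq:e5}
\end{align}
\end{subequations}

\emph{First case: $\sigma=0$.} Every variation with $\dot v=0$, $\dot\gamma=0$, $\dot j\cdot n=0$ and $\dot Nn=0$ solves \eqref{eq:ev}. These form a space of dimension $1+2+3=6$.

\emph{Second case: $\sigma\ne0$.} Put
\begin{gather*}
\nu=N^{1/2}n,\qquad k=\nu/\sigma,\qquad a=N^{-1/2}j,\qquad d=N^{-1/2}\dot v,\\
y=k-a,\qquad z=y\cdot k,\qquad X=k\cdot d .
\end{gather*}
Equations \eqref{eq:e1}--\eqref{eq:e3} are equivalent to
\begin{gather*}
N^{-1/2}\dot NN^{-1/2}=XI+yd^T+dy^T,\\
N^{-1/2}\dot j=(|k|^2-\rho)d+2Xk,\qquad \dot\rho=3|k|^2X .
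\end{gather*}
With these, \eqref{eq:e4} and \eqref{eq:e5} become
\begin{align}
(TI+2N)d&=\gamma\big[X(k+y)+zd\big]+\dot\gamma k,\label{eq:r1}\\
(T+2\gamma\,a\cdot k)\dot\gamma&=2\gamma(k+a)^TNd-\gamma^2(3|k|^2-\rho)X.\label{eq:r2}
\end{align}
The scalar product of \eqref{eq:r1} with $k+a$ reads
\[
2(k+a)^TNd=(\gamma z-T)(X+a\cdot d)+\gamma(2|k|^2+a\cdot k-|a|^2)X+(|k|^2+a\cdot k)\dot\gamma .
\]
Substituting this into \eqref{eq:r2} and using $\rho-|a|^2=\rho_0+T/\gamma$, we find
\[
(T-\gamma z)(\dot\gamma+\gamma\,a\cdot d)=\gamma^2\rho_0X .
\]
Define $d_4$ by $\dot\gamma+\gamma\,a\cdot d=\gamma\sqrt{\rho_0}\,d_4$, and let $D=(d,d_4)\in\R^4$. Then \eqref{eq:r1}--\eqref{eq:r2} are equivalent to the symmetric system
\[
\begin{pmatrix}
(T-\gamma z)I+2N-\gamma(yk^T+ky^T)&-\gamma\sqrt{\rho_0}\,k\\
-\gamma\sqrt{\rho_0}\,k^T&T-\gamma z
\end{pmatrix}D=0 .
\]
After multiplication by $\sigma^2$, it takes the form $(\sigma^2K_0+\sigma K_1-K_2)D=0$. Here the three matrices are symmetric and independent of $\sigma$, and
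\[
K_0=\operatorname{diag}(TI+2N,\ T),\qquad K_2=\gamma\operatorname{diag}(|\nu|^2I+2\nu\nu^T,\ |\nu|^2)
\]
are positive definite. This quadratic problem is equivalent to
\[
\begin{pmatrix}0&K_2\\K_2&-K_1\end{pmatrix}\begin{pmatrix}D\\D'\end{pmatrix}
=\sigma\begin{pmatrix}K_2&0\\0&K_0\end{pmatrix}\begin{pmatrix}D\\D'\end{pmatrix},
\]
whose first row says $D'=\sigma D$. The left matrix is symmetric and invertible, and the right one is symmetric positive definite. So the eigenvalues $\sigma$ are real and nonzero, and the dimensions of their eigenspaces add up to eight. For each such $\sigma$, the solutions $D$ correspond bijectively and linearly to those of \eqref{eq:ev}.

The two cases give $6+8=14$ independent real eigenvectors.
\end{proof}

\section{Conclusion}\label{sec:end}
A conservative 13-moment system with Grad's linearization and a convex entropy exists on $\{\eta<\delta\}$ if and only if $\delta$ is finite. For finite $\delta$ it can be chosen invariant and realizable, with an H-theorem for Maxwell molecules. As in other entropy-based closures, its fluxes are implicit, and evaluating them requires inverting the map $\alpha\mapsto U$.

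One question remains open: whether a single consistent, conservative 13-moment closure can be hyperbolic on all of $\Omega$. By Theorem \ref{thm:nogo}, its hyperbolicity could not come from a convex entropy. The 14-moment system of Section \ref{sec:14}, whose hyperbolicity was proved directly, suggests where to look.

\end{document}
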